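\documentclass{article}

\usepackage{fullpage}
\usepackage{lmodern}
\usepackage{amsmath, amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\square$\medskip}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\Cost}{\mathit{Cost}}
\newcommand{\A}{\mathcal{A}}

\title{Deterministic Online Reallocation of Multiple Facilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online $K$-\emph{facility reallocation}, a group of agents appears at every
stage, and an algorithm may move its $K$ facilities before each agent connects to
the nearest one. It pays the moving distances plus the connection distances.
Fotakis et al.\ gave a $63$-competitive algorithm for two facilities on the line.
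Coester, Huang and Mitzenmacher recently obtained ratio $O(K)$ deterministically
on the line, and with randomization in general metric spaces. The best
deterministic ratio that follows from their work in general spaces is
$O(K\log^2K)$, by a non-constructive argument. We give an explicit deterministic
$O(K)$-competitive algorithm for every metric space, which is optimal up to a
constant factor. It is based on a deterministic reduction to the $K$-\emph{server
problem}, guided by a linear program. For the line, we show that the optimal
deterministic ratio lies between $4K/3$ and $(3K+1)/2$. In particular, two
facilities admit ratio $7/2$.
\end{abstract}

\section{Introduction}

Facility location problems ask for a few service points that are close to a given
population of agents. When the population is revealed gradually
\citep{M2001} or changes over time \citep{EMS2014}, a placement that is good today
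may be poor tomorrow, and the benefit of changing it has to be weighed against the
price of the change. If the future is unknown, this becomes a question of
competitive analysis.

\smallskip\noindent\textbf{Model and Motivation.}
We consider the $K$-\emph{facility reallocation problem} of \Citet{KW2018}. At each
stage the positions of $n$ agents are revealed, the algorithm moves its $K$
facilities, and every agent connects to a nearest facility. One unit of distance
costs one unit, whether it is travelled by a facility or by an agent. The problem
can be read as $K$-median clustering of changing data with a charge for moving the
centers. It also contains the $K$-\emph{server problem}, since agents who keep
appearing at one point force a facility to come there. Hence no deterministic
algorithm has a competitive ratio below $K$ on a space with more than $K$ points
\citep{MMS1990,CHM2026}.

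\Citet{FKKLSZ2019} solved the offline problem on the line in polynomial time. They
also gave a $63$-competitive online algorithm for $K=2$ on the line, and asked
about larger $K$. \Citet{CHM2026} answered this with a deterministic
$O(K)$-competitive algorithm for the line. For general metric spaces they gave
randomized algorithms, with ratio $O(K)$ against adaptive online adversaries and,
using the $K$-server algorithm announced in \citep{OAI2026}, ratio $O(\log^2K)$
against oblivious adversaries. They deduce from the theorems of \Citet{BBKTW1994}
that a deterministic $O(K^2)$-competitive algorithm exists. Applying the same
theorems to both randomized bounds, as is done for a single agent in
\citep{BRS2021}, gives $O(K\log^2K)$. To our knowledge this non-constructive bound
is the best deterministic guarantee so far.

\smallskip\noindent\textbf{Contribution.}
Our main result determines the deterministic competitive ratio in general metric
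spaces up to a constant factor: it is $\Theta(K)$. In Section~\ref{s:general} we
turn any deterministic $\gamma$-competitive $K$-server algorithm into a
deterministic $O(\gamma)$-competitive reallocation algorithm. The reduction issues
at most two server requests per agent and runs in polynomial time, apart from the
calls to the server algorithm. Its constant is large, and we have not tried to
optimize it.

The difficulty is that a server can walk through many agents cheaply and still end
up far from most of them. The reduction of \citep{CHM2026} avoids this by
requesting the agents at random times, so that the servers cannot anticipate the
next request. We instead read two distance thresholds for each agent from a linear
program, and request the agent once for each threshold that the servers violate.
We prove that \emph{every} way of serving these requests costs a constant fraction
of the value of the linear program.

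Our other results concern the line, where the order of growth is known from
\citep{CHM2026} and we study the leading constant. Section~\ref{s:line} gives a
deterministic algorithm with ratio $(3K+1)/2$. For $K=2$ this replaces the $63$ of
\citep{FKKLSZ2019} by $7/2$. Section~\ref{s:lower} shows that no deterministic
algorithm has ratio below $4K/3$, even with one agent. So the leading constant is
determined within a factor of $9/8$, and reallocation on the line is harder than
the $K$-server problem by a constant factor.

\smallskip\noindent\textbf{Related Work.}
The case $K=1$ on the line was settled in \citep{KW2018}, with a ratio of at most
$3/2$; our upper bound for the line is of interest for $K\ge2$. The results of
\citep{CHM2026} cover more objectives than ours, namely monotone norms of the
connection distances. For the maximum norm they already have a deterministic
reduction to $K$-server. We treat only the sum, which is the objective of
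\citep{KW2018,FKKLSZ2019}.

With one agent per stage and a higher price for moving, the problem is essentially
$K$-\emph{page migration}, which \Citet{BCI2001} reduced to $K$-server with a
constant loss for randomized algorithms and a quadratic loss for deterministic
ones. \Citet{BRS2021} gave a randomized reduction for weighted single agents. The
plan of simulating a server algorithm, and the round-trip bound on its offline
cost, are taken from \citep{BRS2021,CHM2026}. A single stage of our problem is the
\emph{mobile facility location problem} of \Citet{FS2011}. We use the rounding of
its linear program \citep{FS2011,S2016} and the clustering step of
\Citet{CGTS2002}.

On the line we build on the \emph{double coverage} algorithm of \Citet{CKPV1991}
and use its potential function, as do \citep{FKKLSZ2019,BRS2021}. Slowing double
coverage down appears in \citep{BRS2021}, and adding up the motions caused by
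several agents appears in \citep{CHM2026}. What is new in Section~\ref{s:line} is
the rule that decides how far to move. Our lower bound places a rent-or-buy
dilemma at each of $K$ scales and averages over several offline solutions, in the
manner of \citep{MMS1990}.

\section{Problem Definition and Preliminaries}
\label{s:prelim}

Fix a metric space with distance $d$. A \emph{configuration} is a $K$-tuple
$x=(x_1,\ldots,x_K)$ of points. We write $D(x,y)=\sum_k d(x_k,y_k)$,
$d(\alpha,x)=\min_k d(\alpha,x_k)$, and $u^+=\max\{u,0\}$.

\begin{definition}[$K$-Facility Reallocation Problem]
An instance consists of an initial configuration $x^0$ and, for each stage
$t=1,\ldots,T$, the positions $C_t=(\alpha_1^t,\ldots,\alpha_n^t)$ of the agents.
A solution is a sequence $x=(x^1,\ldots,x^T)$ of configurations. Its cost is
\[
\Cost(x)=\sum_{t=1}^T\big[D(x^{t-1},x^t)+\Con_t(x^t)\big],
\qquad\text{where}\quad \Con_t(x^t)=\sum_{i=1}^n d(\alpha_i^t,x^t).
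\]
\end{definition}

\begin{definition}
An online algorithm chooses $x^t$ knowing only $x^0,C_1,\ldots,C_t$. It is
$c$-competitive if $\Cost(x)\le c\cdot\Cost(y)+b$ for every instance and every
solution $y$, where $b$ does not depend on $T$ or on the agents' positions.
\end{definition}

Our upper bounds do not depend on $n$, which may also vary between stages.

In the $K$-server problem each request is a point to which some server has to
move, and only movement is charged. A server algorithm is \emph{lazy} if it
answers a request by moving at most one server, directly to the request. It is
standard that every algorithm can be made lazy without increasing its cost. Either
of the two bounds below is enough for our purposes.

\begin{theorem}[\citep{KP1995,CKZ2026}]\label{t:wfa}
On every metric space, the deterministic work function algorithm for $K$ servers
pays at most $\gamma$ times the offline optimum plus a constant that depends only
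on the initial configuration. This holds with $\gamma=2K-1$ \citep{KP1995}, and in
fact with $\gamma=K$ \citep{CKZ2026}.
\end{theorem}

\section{An $O(K)$-Competitive Algorithm for General Metric Spaces}
\label{s:general}

We simulate a lazy $K$-server algorithm $\A$ whose servers start at $x^0$. The
servers are used only for bookkeeping, and the facilities need not coincide with
them. Each stage has two steps.

\begin{itemize}
\item \textbf{Step 1:} Place the facilities by rounding a linear program for the
current stage alone, in which movement is measured from the \emph{servers}.
\item \textbf{Step 2:} Send requests to $\A$ that force it to pay a constant
fraction of the value of this linear program.
\end{itemize}

\subsection{Formulating the Linear Program}

Fix a stage and drop the index $t$. Let $s=(s_1,\ldots,s_K)$ be the configuration
of the servers when the stage begins, and let
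$V=\{s_1,\ldots,s_K,\alpha_1,\ldots,\alpha_n\}$. Since $\A$ is lazy and we will
request only positions of agents, the servers stay in $V$ during the stage. The
variable $f_{kv}$ is the fraction of facility $k$ placed at $v$, and $w_{iv}$ is
the fraction of agent $i$ connected to $v$.
\begin{equation}\label{LP}
\begin{array}{lll}
\text{minimize} & \displaystyle\sum_{k}\sum_{v\in V}d(s_k,v)f_{kv}
  +\sum_{i}\sum_{v\in V}d(\alpha_i,v)w_{iv}\\[14pt]
\text{subject to} & \sum_{v\in V}f_{kv}=1,\qquad \sum_{v\in V}w_{iv}=1
  & \forall k,i\\[4pt]
& w_{iv}\le c_v,\quad\text{where } c_v=\sum_k f_{kv} & \forall i,v\\[4pt]
& f_{kv},w_{iv}\ge0 & \forall k,i,v.
\end{array}
\end{equation}
From now on $(f,w)$ is a fixed optimal solution and $Z$ is its value.

\begin{lemma}[\citep{FS2011,S2016}]\label{l:round}
A configuration $x\in V^K$ with $D(s,x)+\Con(x)\le 8Z$ can be computed
deterministically in polynomial time.
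\end{lemma}

To read this from the LP-relative $8$-approximation for matroid median in
\citep[Section~3]{S2016}, take one site for each pair $(k,v)$, located at $v$ and
with opening cost $d(s_k,v)$, and allow at most one open site for each $k$.
Splitting $w_{iv}$ among the sites $(k,v)$ in proportion to $f_{kv}$ gives a
fractional solution of value $Z$. A facility without an open site stays at $s_k$.

\subsection{Selecting the Requests}

Let $L_i=\sum_v d(\alpha_i,v)w_{iv}$ be the fractional connection cost of agent
$i$. Following \citep{CGTS2002}, we scan the agents in non-decreasing order of
$L_i$, and declare $i$ a \emph{center} if $d(\alpha_i,\alpha_p)>4L_i$ for every
center $p$ declared before. Each agent is then assigned to a nearest center. Let
$N_p$ be the set of agents assigned to $p$; it contains $p$.

\begin{definition}\label{d:thresholds}
For a center $p$ and an agent $i\in N_p$:
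\begin{itemize}
\item $\delta_i=d(\alpha_i,\alpha_p)$, and $\rho_p$ is the average of $\delta_j$
over $j\in N_p$.
\item $\Delta_p$ is the distance from $\alpha_p$ to the nearest other center, or
$\infty$ if there is none.
\item The \emph{low threshold} of $i$ is $\tau_i=(\delta_i+\rho_p)/32$, and its
\emph{high threshold} is $\Delta_p/8$.
\item The \emph{cap} of $i$ is $\theta_i=\delta_i+\frac32\Delta_p$.
\end{itemize}
\end{definition}

By construction, distinct centers $p,q$ satisfy
$d(\alpha_p,\alpha_q)>4\max\{L_p,L_q\}$, and every agent satisfies
$\delta_i\le4L_i$. Therefore
\begin{equation}\label{e:tau}
\sum_i\tau_i=\frac1{16}\sum_i\delta_i\le\frac14\sum_iL_i\le\frac Z4 .
\end{equation}

\begin{algorithm}[t]
\DontPrintSemicolon
\KwData{The positions $C_t$ of the agents and the configuration $s$ of the servers
of $\A$.}
\textbf{Step 1:} Solve the linear program~(\ref{LP}), and move the facilities to
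the configuration $x^t$ of Lemma~\ref{l:round}.\;
\textbf{Step 2:} Compute the two thresholds of every agent and mark them
\emph{unspent}.\;
\While{the distance from some agent $i$ to the nearest server exceeds an unspent
threshold of $i$}{
  mark that threshold \emph{spent}\;
  request $\alpha_i^t$, and let $\A$ serve the request\;
}
\caption{Stage $t$ in a general metric space}\label{alg:general}
\end{algorithm}

The algorithm is given as Algorithm~\ref{alg:general}; ties are broken by any
fixed rule. The loop issues at most two requests for each agent.

\begin{theorem}\label{t:general}
Suppose that $\A$ pays at most $\gamma$ times the optimal $K$-server cost plus $b$
on every request sequence. Then the solution $x$ of Algorithm~\ref{alg:general}
satisfies, for every solution $y$,
\[
\Cost(x)\le 53508\,\gamma\cdot\Cost(y)+13377\,b .
\]
In particular, by Theorem~\ref{t:wfa}, $K$-facility reallocation has a
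deterministic $O(K)$-competitive algorithm on every metric space.
\end{theorem}

The theorem rests on the following lemma, which uses nothing about $\A$ except
that it is lazy and serves the requests.

\begin{lemma}\label{l:key}
If the servers travel a total distance $M$ during a stage, then $Z\le836M$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{t:general}:}
Let $s^t$ be the configuration of the servers after stage $t$, with $s^0=x^0$, and
let $Z_t,M_t$ be the values of $Z,M$ at stage $t$. Lemma~\ref{l:round} gives
$D(s^{t-1},x^t)+\Con_t(x^t)\le8Z_t$. Consequently $D(x^t,s^t)\le8Z_t+M_t$. Since
$D(x^{t-1},x^t)\le D(x^{t-1},s^{t-1})+D(s^{t-1},x^t)$ and $x^0=s^0$,
Lemma~\ref{l:key} yields
\[
\Cost(x)\le\sum_t(16Z_t+M_t)\le13377\sum_tM_t .
\]
An offline server algorithm can move to $y^t$ at the start of stage $t$ and answer
each request of the stage by a round trip of the nearest server. Each agent is
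requested at most twice, so this costs at most
$\sum_t[D(y^{t-1},y^t)+4\Con_t(y^t)]\le4\Cost(y)$. Hence
$\sum_tM_t\le4\gamma\,\Cost(y)+b$.
\hfill$\square$\medskip

It remains to prove Lemma~\ref{l:key}. Section~\ref{s:cap} shows that $Z$ is a
lower bound on the cost of any configuration in $V^K$, even if the connection cost
of each agent is capped at $\theta_i$. Section~\ref{s:charge} builds a
configuration whose capped cost is at most $Z/2+O(M)$.

\subsection{Capping the Connection Costs}\label{s:cap}

\begin{lemma}\label{l:cap}
Every configuration $y\in V^K$ satisfies
\[
Z\le D(s,y)+\sum_i\min\{d(\alpha_i,y),\theta_i\}.
\]
\end{lemma}

\begin{proof}
With a single center all caps are infinite, and the claim holds because $y$ gives
a feasible solution of~(\ref{LP}). So assume that there are at least two centers.
Let $B_i=\{v\in V:d(\alpha_i,v)\le\theta_i\}$ and $c(B_i)=\sum_{v\in B_i}c_v$.

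We first show that $c(B_i)>1$. Let $i\in N_p$, and let $q$ be a center at distance
$\Delta_p$ from $p$. Both $L_p$ and $L_q$ are less than $\Delta_p/4$. By Markov's
inequality, each of the agents $p,q$ is connected to an extent greater than $1/2$
to points at distance less than $\Delta_p/2$ from it. So the open balls of radius
$\Delta_p/2$ around $\alpha_p$ and $\alpha_q$ each contain more than $1/2$ of the
mass $c$. These balls are disjoint, and their points are within distance
$\theta_i$ of $\alpha_i$.

Choose $\lambda\in(0,1)$ such that $\lambda\le(1-\lambda)(c(B_i)-1)$ for all $i$.
We construct another solution of~(\ref{LP}). Scale $(f,w)$ by $1-\lambda$, and
place the remaining fraction $\lambda$ of each facility $k$ at $y_k$. Each agent
$i$ still has a fraction $\lambda$ to connect. If $d(\alpha_i,y)\le\theta_i$,
connect it to the nearest point of $y$. Otherwise connect it inside $B_i$, where
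the capacity not yet used by $i$ is at least
\[
(1-\lambda)\sum_{v\in B_i}(c_v-w_{iv})\ge(1-\lambda)(c(B_i)-1)\ge\lambda .
\]
The new solution is feasible and has value at most
\[
(1-\lambda)Z+\lambda\Big[D(s,y)+\sum_i\min\{d(\alpha_i,y),\theta_i\}\Big].
\]
By optimality this is at least $Z$, which is the claim.
\end{proof}

\subsection{Charging the Servers}\label{s:charge}

Let $s'$ be the configuration of the servers at the end of the stage, and let
$u_i$ be the sum of the spent thresholds of agent $i$. We use two properties of
Step~2.
\begin{itemize}
\item Serving a request costs more than the threshold spent on it, so
$\sum_iu_i\le M$.
\item Every threshold of $i$ that is smaller than $d(\alpha_i,s')$ is spent,
because the loop has ended.
\end{itemize}
We also need the following elementary fact, proved in Appendix~\ref{app:1}.

\begin{lemma}\label{l:balls}
Let $v_1,\ldots,v_h$ be points and $r_1,\ldots,r_h\ge0$ be radii with
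$r_a+r_b\le d(v_a,v_b)$ for $a\ne b$. Suppose that the servers travel a total
distance $M$, visit every $v_a$, and end in a configuration $s'$ with
$d(v_a,s')\ge r_a$ for every $a$. Then $\sum_ar_a\le M$.
\end{lemma}

\begin{lemma}\label{l:witness}
There is a configuration $y\in V^K$ such that
\[
D(s,y)\le2M\qquad\text{and}\qquad
\sum_i\min\{d(\alpha_i,y),\theta_i\}\le\frac Z2+416M .
\]
\end{lemma}

\begin{proof}
For a center $p$ put $r_p=d(\alpha_p,s')$. We call $p$
\begin{itemize}
\item \emph{far} if $r_p>\Delta_p/4$,
\item \emph{near} if $r_p\le\Delta_p/4$ and $r_p\le3\rho_p$,
\item \emph{loose} if $3\rho_p<r_p\le\Delta_p/4$.
\end{itemize}
Obtain $y$ from $s'$ by moving, for every loose center $p$, a server nearest to
$\alpha_p$ onto $\alpha_p$. Distinct loose centers satisfy
$r_p+r_q\le d(\alpha_p,\alpha_q)/2$, so they use different servers. Write
$\kappa_i=\min\{d(\alpha_i,y),\theta_i\}$.

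\smallskip\noindent\emph{Agents of a loose center $p$.}
At least half of the agents $i\in N_p$ have $\delta_i\le2\rho_p$. Each of them
satisfies
\[
d(\alpha_i,s')\ge r_p-2\rho_p>\rho_p\ge\tau_i .
\]
So its low threshold is spent, and $u_i\ge\tau_i\ge\rho_p/32$. Since $y$ contains
$\alpha_p$,
\begin{equation}\label{e:loose}
\sum_{i\in N_p}\kappa_i\le\sum_{i\in N_p}\delta_i=|N_p|\,\rho_p
\le64\sum_{i\in N_p}u_i .
\end{equation}

\smallskip\noindent\emph{The moving cost.}
A loose center $p$ has $\delta_p=0$, so by the previous paragraph its own low
threshold is spent. Thus $\alpha_p$ was visited during the stage.
Lemma~\ref{l:balls} gives $D(s',y)=\sum_{p\text{ loose}}r_p\le M$, and hence
$D(s,y)\le2M$.

\smallskip\noindent\emph{Agents of a near or far center $p$.}
Let $i\in N_p$. We first check that
\begin{equation}\label{e:double}
d(\alpha_i,y)\le2\,d(\alpha_i,s').
\end{equation}
This is clear unless the server of $s'$ nearest to $\alpha_i$ was moved, say to a
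loose center $q\ne p$. Since $p$ is a nearest center to $i$, we have
$d(\alpha_i,\alpha_q)\ge d(\alpha_p,\alpha_q)/2\ge\Delta_q/2\ge2r_q$. That server
was at distance $r_q$ from $\alpha_q$, so $d(\alpha_i,s')\ge r_q$. It moved by
$r_q$, and (\ref{e:double}) follows.

We now claim that
\begin{equation}\label{e:other}
\kappa_i\le2\tau_i+416\,u_i .
\end{equation}
If the low threshold of $i$ is unspent, then $d(\alpha_i,s')\le\tau_i$, and
(\ref{e:double}) gives $\kappa_i\le2\tau_i$. Otherwise
$\delta_i+\rho_p=32\tau_i\le32u_i$, and there are three cases.
\begin{itemize}
\item If $p$ is near, then (\ref{e:double}) gives
$\kappa_i\le2(\delta_i+3\rho_p)\le192u_i$.
\item If $p$ is far and $\delta_i>\Delta_p/8$, then
$\kappa_i\le\theta_i\le13\delta_i\le416u_i$.
\item If $p$ is far and $\delta_i\le\Delta_p/8$, then
$d(\alpha_i,s')\ge r_p-\delta_i>\Delta_p/8$. So the high threshold of $i$ is
spent, and $\kappa_i\le\theta_i\le13\Delta_p/8\le13u_i$.
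\end{itemize}

Summing (\ref{e:loose}) and (\ref{e:other}), and using (\ref{e:tau}), we obtain
$\sum_i\kappa_i\le2\sum_i\tau_i+416\sum_iu_i\le Z/2+416M$.
\end{proof}

Lemmas~\ref{l:cap} and~\ref{l:witness} give $Z\le2M+Z/2+416M$, that is,
$Z\le836M$. This proves Lemma~\ref{l:key} and completes the proof of
Theorem~\ref{t:general}.

\section{A $(3K+1)/2$-Competitive Algorithm for the Line}
\label{s:line}

On the line we keep all configurations sorted from left to right. Sorting the
configurations of a solution does not increase its cost, since the
order-preserving matching is a cheapest one. Fix a stage, and let $x=x^{t-1}$. We
pad every configuration with a coordinate $0$ equal to $-\infty$ and a coordinate
$K+1$ equal to $+\infty$. \emph{Gap} $k$, for $0\le k\le K$, lies between
coordinates $k$ and $k+1$. Gaps $0$ and $K$ are \emph{outer}, and the others are
\emph{inner}. Define
\[
H(v,v')=\sum_i\big(\min\{\alpha_i-v,\;v'-\alpha_i\}\big)^+ .
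\]
This is the connection cost of the agents between facilities at $v$ and $v'$. So
every sorted configuration $y$ has $\Con(y)=\sum_{k=0}^KH(y_k,y_{k+1})$.

The algorithm lets each gap $k$ pull its endpoints inwards by an amount
$m_k\ge0$. A facility is pulled by both adjacent gaps, and only its net
displacement is carried out and paid for. The pulls are made as large as the
following conditions allow.

\begin{definition}\label{d:safe}
For $m=(m_0,\ldots,m_K)\ge0$, let $z_k=x_k+m_k-m_{k-1}$ for $1\le k\le K$. For
each gap $k$ let
\begin{align*}
F_k&=H(z_k,z_{k+1}),\\
G_k&=\inf\big\{H(v,v')+2(v-x_k)^++2(x_{k+1}-v')^+\;:\;v\le z_k,\ v'\ge z_{k+1}\big\}.
\end{align*}
For $k=0$ we take $v=-\infty$ and omit the second term. For $k=K$ we take
$v'=+\infty$ and omit the third. The vector $m$ is \emph{safe} if
$m_k\le\min\{F_k,G_k/2\}$ for every $k$.
\end{definition}

\begin{algorithm}[ht]
\DontPrintSemicolon
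\KwData{The positions $C_t$ of the agents and the sorted configuration
$x=x^{t-1}$.}
\textbf{Step 1:} Choose a safe vector $m$ that maximizes $\sum_{k=0}^Km_k$.\;
\textbf{Step 2:} Set $x_k^t\leftarrow x_k+m_k-m_{k-1}$ for $k=1,\ldots,K$.\;
\caption{Stage $t$ on the line}\label{alg:line}
\end{algorithm}

With one agent, Algorithm~\ref{alg:line} performs half of a double coverage step.
In general the safe vectors are described by piecewise linear conditions, so
Step~1 is a finite computation. We do not claim that it takes polynomial time.

\begin{theorem}\label{t:line}
The solution $x$ of Algorithm~\ref{alg:line} satisfies, for every solution $y$,
\[
\Cost(x)\le\frac{3K+1}2\cdot\Cost(y)+\frac32\sum_{j<k}|x_j^0-x_k^0| .
\]
\end{theorem}

The proof uses three lemmas. The first, proved in Appendix~\ref{app:2}, shows that
the algorithm is well defined. The second shows that safe pulls can be charged to
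any other solution, and the third that maximal pulls pay for the stage.

\begin{lemma}\label{l:max}
The safe vectors form a non-empty compact set, and $z$ is sorted for each of them.
A safe vector of maximum sum satisfies $m_k=\min\{F_k,G_k/2\}$ for every $k$.
\end{lemma}

\begin{lemma}\label{l:safe}
If $m$ is safe, then every sorted configuration $y$ satisfies
\[
m_0+m_K+D(z,y)-D(x,y)\le\Con(y).
\]
\end{lemma}

\begin{proof}
For $1\le k\le K$, let $\sigma_k=1$ if $y_k\le z_k$, and $\sigma_k=-1$ otherwise.
Let $\sigma_0=1$ and $\sigma_{K+1}=-1$. Put $\pi_k=(\sigma_k(y_k-x_k))^+$ for
$1\le k\le K$, and $\pi_0=\pi_{K+1}=0$. For $1\le k\le K$ we have
$|z_k-y_k|=\sigma_k(z_k-y_k)$ and $|x_k-y_k|=\sigma_k(x_k-y_k)+2\pi_k$. Hence
\[
|z_k-y_k|-|x_k-y_k|=\sigma_k(m_k-m_{k-1})-2\pi_k .
\]
Summing over $k$,
\[
m_0+m_K+D(z,y)-D(x,y)=\sum_{k=0}^K(\sigma_k-\sigma_{k+1})m_k-2\sum_{k=1}^K\pi_k .
\]
The coefficient of $m_k$ is positive only if $\sigma_k=1$ and $\sigma_{k+1}=-1$.
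For such a gap, $y_k\le z_k$ and $y_{k+1}\ge z_{k+1}$, so safety gives
\[
2m_k\le G_k\le H(y_k,y_{k+1})+2\pi_k+2\pi_{k+1}.
\]
No two such gaps share an endpoint. The whole expression is therefore at most
$\sum_kH(y_k,y_{k+1})=\Con(y)$.
\end{proof}

\begin{lemma}\label{l:pay}
The vector $m$ chosen by Algorithm~\ref{alg:line} satisfies
\[
D(x,z)+\Con(z)\le3\sum_{k=1}^{K-1}m_k+2(m_0+m_K).
\]
\end{lemma}

\begin{proof}
We charge each facility's movement to the gap into which it moves. For an inner
gap $k$ let $e=(z_k-x_k)^+$ and $e'=(x_{k+1}-z_{k+1})^+$. Both are at most $m_k$.
An outer gap has only one of these two quantities, and we call it $e$. It suffices
to show that $e+e'+F_k\le3m_k$ for inner gaps, and $e+F_k\le2m_k$ for outer gaps.

If $m_k=F_k$, both bounds are immediate. Otherwise Lemma~\ref{l:max} gives
$2m_k=G_k$ and $F_k>0$. In particular some agent lies strictly between $z_k$ and
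$z_{k+1}$.

Let the gap be inner, and write $v=z_k-\xi$ and $v'=z_{k+1}+\xi'$ with
$\xi,\xi'\ge0$. Widening the gap in this way decreases no term of $H$, and it
increases the term of that agent by at least $\min\{\xi,\xi'\}$. Also
$(v-x_k)^+=(e-\xi)^+$ and $(x_{k+1}-v')^+=(e'-\xi')^+$. Thus
\[
2m_k=G_k\ge\inf_{\xi,\xi'\ge0}
\big[F_k+\min\{\xi,\xi'\}+2(e-\xi)^++2(e'-\xi')^+\big]\ge F_k+\min\{e,e'\}.
\]
Adding $m_k\ge\max\{e,e'\}$ gives the bound. For an outer gap the same argument
gives $2m_k\ge\inf_{\xi\ge0}[F_k+\xi+2(e-\xi)^+]\ge F_k+e$.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:line}:}
Assume that $y$ is sorted, with $y^0=x^0$. Let $c=(3K+1)/2$. For a sorted
configuration let $P(x)=\sum_{j<k}(x_k-x_j)=\sum_k(2k-K-1)x_k$. If $m$ is the
vector chosen at stage $t$, then
\[
P(x^t)-P(x^{t-1})=(K-1)(m_0+m_K)-2\sum_{k=1}^{K-1}m_k .
\]
Since $c=2+\frac32(K-1)$, Lemma~\ref{l:pay} and then Lemma~\ref{l:safe} give
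\begin{align*}
D(x^{t-1},x^t)+\Con_t(x^t)+\tfrac32\big(P(x^t)-P(x^{t-1})\big)
&\le c\,(m_0+m_K)\\
&\le c\big[\Con_t(y^t)+D(x^{t-1},y^t)-D(x^t,y^t)\big].
\end{align*}
Put $\Phi_t=c\,D(x^t,y^t)+\frac32P(x^t)$. By the triangle inequality, the
algorithm pays at stage $t$ at most
\[
c\big[D(y^{t-1},y^t)+\Con_t(y^t)\big]+\Phi_{t-1}-\Phi_t .
\]
Sum over $t$, and use $\Phi_T\ge0$ and $\Phi_0=\frac32P(x^0)$.
\hfill$\square$

\section{A Lower Bound for the Line}
\label{s:lower}

\begin{theorem}\label{t:lower}
For every $K\ge1$, no deterministic algorithm for $K$-facility reallocation on the
line has competitive ratio less than $4K/3$, even if $n=1$.
\end{theorem}

Fix an online algorithm, and assume as before that its configurations are sorted.
Fix $\varepsilon\in(0,1/3)$. The agent will appear only at the points $a_0=0$ and
$a_j=(5/\varepsilon)^j$, $1\le j\le K$. Let $b_j=\varepsilon a_j$ for
$1\le j\le K$, and let $b_{K+1}=\infty$. Note that $b_{j+1}=5a_j$ for $1\le j<K$.

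The instance is built in \emph{rounds}. The \emph{level} of a round is the largest
$j\ge1$ such that facility $j$ is at or to the left of $b_j$ when the round
begins. It is $0$ if there is no such $j$.
\begin{itemize}
\item A round of level $0$ is one stage with the agent at $a_0$.
\item A round of level $j\ge1$ begins with one stage with the agent at $a_j$. Let
$p_r$ be the position of facility $j$ in the $r$-th stage of the round, divided by
$a_j$ and clipped to $[0,1]$. If $p_1\ge1/3$, the round ends and is called
\emph{short}. Otherwise the agent stays at $a_j$ for two more stages, and the
round is called \emph{long}.
\end{itemize}
Give weight $a_j$ to a short round and $2a_j$ to a long round of level $j\ge1$.
Let $W$ be the total weight of the rounds played. Below, $O(1)$ denotes a quantity
bounded independently of the number of rounds.

\begin{lemma}\label{l:online}
The online algorithm pays at least $(4/3-2\varepsilon)W-O(1)$.
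\end{lemma}

\begin{proof}
Ignore the last round of each level. To any other round of level $j\ge1$, charge
its connection cost, together with all distance travelled inside $[b_j,b_{j+1}]$
from its beginning until the next round of level $j$ begins. No cost is charged
twice.

If $j<K$, facility $j+1$ begins the round to the right of $5a_j$. If it gets to
the left of $2a_j$ during the round, the charge is at least $3a_j$, which is
enough. Otherwise, and also if $j=K$, the connection cost in the $r$-th stage of
the round is at least $(1-p_r)a_j$.

Let $h$ be the largest $p_r$ of the round. Facility $j$ is at or to the left of
$b_j$ at both ends of the charging period, so it travels at least
$2(h-\varepsilon)a_j$ inside $[b_j,a_j]$. For a short round, the charge divided by
$a_j$ is therefore at least
\[
2(p_1-\varepsilon)+(1-p_1)\ge\tfrac43-2\varepsilon .
\]
For a long round it is at least
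\[
2(h-\varepsilon)+(1-p_1)+2(1-h)=3-p_1-2\varepsilon\ge\tfrac83-2\varepsilon .
\]
In both cases the charge is at least $4/3-2\varepsilon$ times the weight.
\end{proof}

\begin{lemma}\label{l:offline}
Some solution has cost at most $W/K+O(1)$.
\end{lemma}

\begin{proof}
For $1\le j\le K$, solution $j$ keeps one facility at each of the $K$ points $a_i$
with $i\ne j$. Rounds of levels other than $j$ cost it nothing. In a short round
of level $j$ it does not move and pays at most $a_j$. For a long round of level
$j$ it moves the facility at $a_{j-1}$ to $a_j$ and returns it afterwards, paying
at most $2a_j$. Including the initial moves, the $K$ solutions together cost at
most $W+O(1)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:lower}:}
By the two lemmas, the algorithm pays at least $(4/3-2\varepsilon)K$ times the
optimal cost, minus $O(1)$. Every round begins with the agent at distance at least
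$b_1$ from all facilities, and so costs the algorithm at least $b_1$. Its cost
therefore grows without bound, and its competitive ratio is at least
$(4/3-2\varepsilon)K$. Let $\varepsilon$ tend to $0$.
\hfill$\square$

\section{Open Problems}

On the line, the leading constant of the deterministic ratio remains to be found
between $4/3$ and $3/2$. In general metric spaces, the constant of
Theorem~\ref{t:general} is probably far from the truth. Our reduction also relies
on every agent having weight one, since this is what pays for requesting it. It
does not give a deterministic $O(K)$ bound for arbitrarily light agents, as in
$K$-page migration, or for the general norms of \citep{CHM2026}. It would be
interesting to know whether such a bound holds.

\appendix
\section{Appendix}

\subsection{Omitted proof of Section~\ref{s:general}}\label{app:1}

\paragraph{Proof of Lemma~\ref{l:balls}:}
Let $g_a(v)=(r_a-d(v,v_a))^+$. Each $g_a$ is $1$-Lipschitz, and at every point at
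most one of these functions is positive. We claim that all points $v,v'$ satisfy
\[
\sum_a|g_a(v)-g_a(v')|\le d(v,v').
\]
This is clear if at most one term is non-zero. Otherwise $g_a(v)>0$ and
$g_b(v')>0$ for some $a\ne b$, and the sum equals
\[
r_a+r_b-d(v,v_a)-d(v',v_b)\le d(v_a,v_b)-d(v,v_a)-d(v',v_b)\le d(v,v').
\]
So the total variation of all the functions $g_a$, along the trajectories of all
the servers, is at most $M$. Along the trajectory of a server that visits $v_a$,
the function $g_a$ takes the value $r_a$ and ends at $0$. Hence $\sum_ar_a\le M$.
\hfill$\square$

\subsection{Omitted proof of Section~\ref{s:line}}\label{app:2}

\paragraph{Proof of Lemma~\ref{l:max}:}
The zero vector is safe. The functions $F_k$ are Lipschitz in $m$. After the
substitution $v=z_k-\xi$, $v'=z_{k+1}+\xi'$, the function $G_k$ is an infimum over
$\xi,\xi'\ge0$ of non-negative functions of $m$ with a common Lipschitz constant.
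So $G_k$ is continuous too, and the set of safe vectors is closed.

Let $m$ be safe. If $z_k>z_{k+1}$ for some $k$, then $F_k=0$ and hence $m_k=0$.
This gives $z_k\le x_k\le x_{k+1}\le z_{k+1}$, a contradiction. So $z$ is sorted.

If $z_k>x_k$, then $m_k>0$, so $F_k>0$ and some agent lies to the right of $z_k$.
Symmetrically, if $z_k<x_k$, then some agent lies to the left of $z_k$. Thus
$z_1,\ldots,z_K$ lie in the smallest interval containing $x_1,\ldots,x_K$ and the
agents. Then $m_k\le F_k$ is at most $n$ times the length of this interval, and
the set of safe vectors is bounded.

Finally, suppose that $m$ is safe and $m_k<\min\{F_k,G_k/2\}$ for some $k$. By
continuity, this inequality survives a small increase of $m_k$. The increase moves
$z_k$ to the right and $z_{k+1}$ to the left, where these are finite. So for every
$j\ne k$, the point $z_j$ does not move right and $z_{j+1}$ does not move left.
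Hence $F_j$ does not decrease. Neither does $G_j$, since its infimum is taken over
a subset of the previous domain. The increased vector is safe and has a larger
sum, so $m$ was not a maximizer.
\hfill$\square$

\end{document}
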